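\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2pc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\DeclareMathOperator{\kink}{kink}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathscr{T}}
\renewcommand{\P}{\mathscr{P}}

\begin{document}
\title[Toric log Calabi--Yau spaces via mixed subdivisions]{Constructing Prince's toric log Calabi--Yau spaces using mixed subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

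\begin{abstract}
We give a short proof of a theorem of Prince. It attaches a locally rigid, positive, toric log Calabi--Yau space to a $4$-dimensional reflexive polytope with suitable Minkowski decompositions of its $2$-dimensional faces, and polarises this space when the decompositions are regular. We use mixed subdivisions to label the vertices of a decomposition of the boundary of the polar polytope by lattice points. Parallel transport across a face is then the shear along the label. Positivity, simplicity and the polarisation are derived from this one rule, as are the Euler number and second Betti number of the associated torus fibration.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Reflexive polytopes of dimension four are a rich source of Calabi--Yau threefolds. Batyrev~\cite{B94} resolved the singularities of the associated toric hypersurfaces, and Batyrev--Kreuzer~\cite{BK10} obtained further examples by smoothing nodes instead. Prince~\cite{P19} extended the second approach using the Gross--Siebert program \cite{GS06,GS11}, starting from Minkowski decompositions of the faces of the polytope. Similar data have since been used by Corti--Hacking--Petracci~\cite{CHP24} to smooth toric Fano threefolds, and Wuebben~\cite{W26a,W26b} has treated hypersurfaces with isolated singularities by deformation theory.

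In this article we reprove the main result of \cite{P19}. For a face $F$ of a reflexive polytope $P$, or of its polar $P^\circ$, the dual face is denoted by $F^\star$. Lattice length is denoted by $\ell$.

\begin{thm}[{\cite[Theorem~1.1]{P19}}]
\label{thm:main}
Let $P$ be a reflexive polytope of dimension $4$. Suppose that $D$ expresses $\ell(F^\star)F$, for every $2$-dimensional face $F$ of $P$, as a Minkowski sum of unit segments and standard triangles. Then $(P,D)$ gives rise to a toric log Calabi--Yau space $X_0(P,D)$ which is positive and locally rigid. If $(P,D)$ is regular, this space can be polarised.
\end{thm}

As in \cite{P19}, the general theory of Gross and Siebert reduces this to a problem in affine geometry. We solve it in the following form.

\begin{thm}
\label{thm:tropical}
For a suitable integer $k>0$, the sphere $B=\partial(kP^\circ)$ has a lattice subdivision $\P$ and fan structures which make it a positive and simple tropical manifold, with the following properties.
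\begin{enumerate}
\item The fan structure at a vertex $kv$ of $kP^\circ$ is the projection along $v$.
\item The discriminant locus $\Delta$ lies in the $2$-skeleton of $kP^\circ$. It meets each $2$-dimensional face $k\sigma$ in the dual graph of a maximal triangulation of $\ell(\sigma^\star)\sigma$.
\item Each edge $k\tau$ contains one point of $\Delta$ for each summand $m$ of $\ell(\tau)\tau^\star$. The branches of $\Delta$ at this point lie in the faces dual to the edges of $m$.
\end{enumerate}
If $(P,D)$ is regular, $(B,\P)$ can be chosen to carry a polarisation.
\end{thm}

\begin{rem}
The space $X_0(P,D)$ is the one with dual intersection complex $(B,\P)$. Here, as in \cite{P19}, it depends on auxiliary choices, such as the triangulations in (ii). The strata described in \cite[\S3.4]{P19} are those of the mirror space, whose intersection complex is $(B,\P)$. That space is only defined once a polarisation is given, and in the regular case we prove the same properties for it.
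\end{rem}

The proof in \cite{P19} places a shrunken copy of $\ell(\sigma^\star)\sigma$ inside each face $\sigma$, fills in the surrounding annulus, and propagates the fan structures from vertex to vertex by induction. Their compatibility and monodromy then have to be computed on each kind of cell. We instead make the triangulated polygons \emph{Minkowski summands} of the decomposition. Each vertex $w$ then comes with a lattice point $u(w)$, the chart at $w$ is given by a closed formula, and parallel transport across a face with normal vector $d$ is
\[
\xi\longmapsto \xi-\langle d,\xi\rangle u(w).
\]
Compatibility, positivity and simplicity can be read off from this rule. Unlike \cite[Construction~3.2]{P19}, this part of the argument does not assume regularity.

The same rule replaces the long spectral sequence calculation of \cite[\S4.3]{P19} by linear algebra. Let $X(P,D)$ be Gross' compactified torus fibration over $B$, and let $\gamma(P,D)$ be the dimension of the vector space $\Gamma(P,D)$ recalled in \S\ref{sec:topology}. The following formulae are not needed for Theorem~\ref{thm:main}; they confirm that our manifolds have the numerical invariants found in \cite[Theorem~1.4]{P19}.

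\begin{thm}
\label{thm:invariants}
The Euler number of $X(P,D)$ is the number of triangles in $D$ minus $\sum_\sigma\ell(\sigma^\star)^2\Vol(\sigma)$, where $\sigma$ runs over the $2$-dimensional faces of $P^\circ$ and $\Vol$ is normalised area. Moreover, $b_2(X(P,D))=\gamma(P,D)-3$.
\end{thm}

Several ingredients come from earlier work. Assigning a segment of an edge to each summand, and shearing the charts by the support functions of the summands, are ideas of Prince. These shears are the piecewise linear maps underlying the mutations of \cite{ACGK12}. Taking the charts at a vertex of a Minkowski sum from a summand of that vertex follows Haase--Zharkov~\cite{HZ02} and Gross~\cite{G05}. The subdivisions we use are the coherent mixed subdivisions of Sturmfels~\cite{S94}.

\section{Regular decompositions}
\label{sec:regular}

Let $N\cong\ZZ^4$ and $M$ be dual lattices, with $P\subset N_\RR$. For a polytope $R\subset N_\RR$ put $h_R(x):=\max_{r\in R}\langle r,x\rangle$. We choose signs so that $P^\circ=\{h_P\le1\}$. Every edge $\tau$ is given an orientation, and slopes along $\tau$ are measured against its primitive direction vector $e_\tau$.

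Let $D_\tau$ be the multiset of summands of $\ell(\tau)\tau^\star$. We translate each summand to have a vertex at the origin, so that it lies in $\tau^\perp$. For a $2$-dimensional face $\sigma\supset\tau$ of $P^\circ$, let $S(\sigma,\tau)\subseteq D_\tau$ consist of the summands which contribute an edge to the side $\ell(\tau)\sigma^\star$. We call a rational convex piecewise linear function on a lattice polygon \emph{unimodular} if its domains of linearity are standard triangles. Such functions always exist: perturb the values of a positive definite quadratic form at the lattice points generically, and take the lower convex hull.

\begin{dfn}
\label{dfn:regular}
The pair $(P,D)$ is \emph{regular} if there are rational numbers $V(m)$, pairwise distinct on each $D_\tau$, and unimodular functions $\mu_\sigma$ on the polygons $\ell(\sigma^\star)\sigma$, such that the slopes of $\mu_\sigma$ along each side $\ell(\sigma^\star)\tau$ are the numbers $V(m)$ for $m\in S(\sigma,\tau)$.
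\end{dfn}

This is \cite[Definition~2.4]{P19}. Distinctness of the $V(m)$ is implicit there, and explicit in \cite[Proposition~2.8 and Construction~3.2]{P19}. Remark~\ref{rem:distinct} shows that it cannot be omitted.

It is convenient to work with simplices. Rescaling the vertices of $P^\circ$ by generic rational factors close to $1$ gives a triangulation $\T$ of $\partial P^\circ$ without new vertices, and a rational convex function $g$ whose domains of linearity are the cones over its tetrahedra. Orient $\partial P^\circ$, orient the tetrahedra accordingly, and orient the remaining new simplices arbitrarily. We write $[t:\tau]$ for incidence numbers. Each triangle $t$ lies in two tetrahedra $A^\pm$, with $[A^\pm:t]=\pm1$. Let $d_t\in N$ be the primitive vector which vanishes on $t$ and is positive inside $A^+$.

If $\psi$ is continuous, and linear on the cones over $A^\pm$, then its linear part jumps by $\kink_t(\psi)d_t$ from $A^-$ to $A^+$, for some number $\kink_t(\psi)$. Fix a simplex $G$ of $\T$. We call numbers $(c_t)_{t\supseteq G}$ \emph{balanced} if
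\[
\sum_{t\supset\tau}[t:\tau]\,c_td_t=0\qquad\text{for every edge }\tau\supseteq G.
\]
Since the cell dual to $G$ is contractible, these are exactly the kinks of continuous functions which are linear on the cone over each tetrahedron containing $G$.

Put $\ell_t:=\kink_t(h_P)$. This equals $\ell(\sigma^\star)$ if $t$ lies in a $2$-dimensional face $\sigma$ of $P^\circ$, and is zero otherwise. We extend $D$ to the new edges. If $\tau$ is a diagonal of $\sigma$, let $D_\tau$ be the decomposition of $\ell(\tau)\sigma^\star$ into unit segments. If $\tau$ passes through the interior of a facet, let $D_\tau$ be empty. In all cases $\ell(\tau)h_P-\sum_{m\in D_\tau}h_m$ is linear around $\tau$, and each $\kink_t(h_m)$ is $0$ or $1$. Hence
\[
S(t,\tau):=\{m\in D_\tau:\kink_t(h_m)=1\}
\]
has $\ell_t\ell(\tau)$ elements, one for each unit segment of $\ell_t\tau$. The edge vectors of $m$ are the vectors $\pm d_t$ such that $m\in S(t,\tau)$. If $\ell_t=0$, a unimodular function on the point $\ell_tt$ just means a rational number.

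\begin{lem}
\label{lem:triangles}
If $(P,D)$ is regular, there are numbers $V(m)$, pairwise distinct on $D_\tau$ for each edge $\tau$ of $\T$, and unimodular functions $\mu_t$ on the triangles $\ell_tt$, such that the slopes of $\mu_t$ along $\ell_t\tau$ are the $V(m)$ for $m\in S(t,\tau)$.
\end{lem}

\begin{proof}
Only a non-triangular face $\sigma$ needs attention. Keep the values of $\mu_\sigma$ on the boundary of $\ell(\sigma^\star)\sigma$. At the interior lattice points use a small generic perturbation of $q-K$, where $q$ is a positive definite quadratic form and $K\gg0$. Every lattice point is then a vertex of the lower convex hull. For $t\subset\sigma$, let $\mu_t$ be the lower convex hull of the values on $\ell_tt$. Along a diagonal the slopes increase strictly and agree from both sides, so they define $V$ there.

The cells of $\mu_t$ contain no lattice points except their vertices, so they are standard triangles or parallelograms. By genericity, such a parallelogram has all its vertices on the boundary of $\ell(\sigma^\star)\sigma$. As one side of $t$ is a diagonal, these vertices lie on the other two sides of $\ell_tt$, two on each. Those sides would then be parallel, which is impossible.
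\end{proof}

\section{An affine structure on the boundary of a reflexive polytope}
\label{sec:affine}

\subsection{Input from the Gross--Siebert program}
\label{sec:GS}

We use the terminology of \cite[\S1.1]{GS11} for a closed $3$-manifold $B$ decomposed into a complex $\P$ of lattice polytopes. A \emph{fan structure} at a vertex identifies its open star with a neighbourhood of $0\in\RR^3$, by a map which is an affine lattice isomorphism on each maximal cell. Given one at every vertex, $(B,\P)$ is a \emph{tropical manifold} if the fan structures at any two vertices of a cell agree modulo the tangent space of that cell, up to a lattice isomorphism.

Let $\omega=[w,w']$ be an edge of a $2$-cell $\rho=c^+\cap c^-$. The monodromy of the loop through $w,c^+,w',c^-$ has the form
\[
\xi\longmapsto\xi+\kappa_{\omega\rho}\langle\check d_\rho,\xi\rangle d_\omega,
\]
where $d_\omega$ is the primitive vector from $w$ towards $w'$, and $\check d_\rho$ is the primitive normal to $\rho$ which is positive on $c^+$. The manifold is \emph{positive} if all $\kappa_{\omega\rho}\ge0$. Its \emph{discriminant locus} $\Delta$ is the union of the segments joining the barycentres of $\omega$ and $\rho$ for which $\kappa_{\omega\rho}\neq0$.

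As $\omega$ runs around $\rho$, the vectors $\kappa_{\omega\rho}d_\omega$ are the edges of a possibly degenerate polygon $\Delta(\rho)$. As $\rho$ runs around $\omega$, the vectors $\kappa_{\omega\rho}\check d_\rho$ are the edges of a polygon $\check\Delta(\omega)$. If each of these polygons is a point, a unit segment or a standard triangle, then a positive manifold is \emph{simple}; see \cite[Definition~1.60 and Example~1.62]{GS06}.

A \emph{polarisation} is a strictly convex, integral, multi-valued piecewise linear function. A function on a complete fan is determined up to a linear function by its kinks. A polarisation therefore amounts to an integral piecewise linear function $\varphi_w$ on the fan at each vertex $w$, such that the kink of $\varphi_w$ along each $2$-cell $\rho$ is positive and independent of the vertex $w\in\rho$.

We use the following general results, which are also the input to \cite[\S3.4]{P19}.

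\begin{thm}[Gross--Siebert]
\label{thm:GS}
Let $(B,\P)$ be a positive and simple tropical manifold.
\begin{enumerate}
\item There is a positive toric log Calabi--Yau space with dual intersection complex $(B,\P)$ and trivial gluing data \cite[Theorems~5.2 and~5.4]{GS06}. It is locally rigid \cite[Remark~1.29]{GS11}.
\item A polarisation of $(B,\P)$ defines an ample line bundle on this space \cite[Theorem~2.34]{GS06}. Its discrete Legendre transform is again positive, simple and polarised \cite[\S\S1.4--1.5]{GS06}.
\end{enumerate}
\end{thm}

\subsection{Constructing a labelled decomposition}
\label{sec:decomposition}

Choose a unimodular function $\mu_t$ on each $\ell_tt$ and an ordering of each $D_\tau$. If $(P,D)$ is regular, take the functions of Lemma~\ref{lem:triangles} and order $D_\tau$ by increasing $V$. Fix a multiple $k$ of $4$ which exceeds every $\ell_t$ and every $|D_\tau|+1$, and set $B:=\partial(kP^\circ)$. If $m$ is the $i$th element of $D_\tau$, let $\omega_m$ be the $(i+1)$st unit segment of $k\tau$.

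\begin{cons}
\label{cons:decomposition}
Fix a triangle $t$. For each side $\tau$, assign strictly increasing rational slopes to the unit segments of $k\tau$, so that the segments $\omega_m$ with $m\in S(t,\tau)$ receive the slopes of $\mu_t$ along $\ell_t\tau$. By lowering the first slope or raising the last, arrange that their sum is zero. In the regular case, use one assignment for all $t\supset\tau$, with slope $V(m)$ on every $\omega_m$.

Now delete the segments $\omega_m$ with $m\in S(t,\tau)$. The signed sum of the deleted slopes around $t$ is zero, so the same holds for the remaining ones. They are therefore the slopes of a function on the boundary of $(k-\ell_t)t$ which is convex on each side. Let $\nu_t$ be its lower convex hull, and define a convex function on $kt=\ell_tt+(k-\ell_t)t$ by
\[
\Phi_t(x):=\min\{\mu_t(p)+\nu_t(p'):p+p'=x\}.
\]
Along a side this operation merges two lists of slopes in increasing order. Thus $\Phi_t$ has the assigned slopes, and divides each side into unit segments. Decompose each $kt$ into the domains of linearity of $\Phi_t$. Let $\P$ be obtained by coning the boundary of each tetrahedron $kA$ from its barycentre, which is a lattice point.
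\end{cons}

The epigraph of $\Phi_t$ is the Minkowski sum of those of $\mu_t$ and $\nu_t$. Hence every cell $c\subseteq kt$ of $\P$ is canonically a sum of a cell $\bar c$ of $\mu_t$ and a cell of $\nu_t$. Explicitly, if $\alpha\in N_\RR$ and $\Phi_t-\alpha$ is minimised exactly on $c$, then $\mu_t-\alpha$ is minimised exactly on $\bar c$. For a vertex $w$ we call the lattice point $u_t(w):=\bar w\in\ell_tt$ its \emph{label}. As for any Minkowski summand, $\bar c$ is the convex hull of the labels of the vertices of $c$. Since $\mu_t$ is unimodular, every edge $\omega=[w,w']\subset kt$ satisfies
\begin{equation}
\label{eq:jump}
u_t(w')-u_t(w)\in\{0,d_\omega\}.
\end{equation}
If $w\in k\tau$ and $v$ is the initial vertex of $\tau$, the merging of slopes shows that
\begin{equation}
\label{eq:edge}
u_t(w)=\ell_tv+\sum_{m<w}\kink_t(h_m)\,e_\tau,
\end{equation}
where $m<w$ means that $m\in D_\tau$ and $\omega_m$ lies between $kv$ and $w$.

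\subsection{Fan structures from labels}
\label{sec:fans}

Let $w$ be a vertex of $\P$, and let $G$ be the simplex of $\T$ such that $w$ is in the relative interior of $kG$. Let $v$ be a vertex of $G$, the initial one if $G$ is an edge. Put
\[
(R,e):=\begin{cases}
\big(\sum_{m<w}m,\ e_\tau\big)&\text{if $G$ is an edge $\tau$,}\\
\big([0,d_t],\ u_t(w)\big)&\text{if $G$ is a triangle $t$,}\\
(\{0\},\ 0)&\text{otherwise.}
\end{cases}
\]
Then $R\subset G^\perp$, the vector $e$ lies in the linear span of $G$, and by \eqref{eq:edge}
\begin{equation}
\label{eq:congruence}
u_t(w)\equiv\kink_t(h_R)\,e\pmod v\qquad\text{for all triangles }t\supseteq G.
\end{equation}
On the open star of $w$ we define
\[
\pi_w(x):=x-w+h_R(x)e\ \in\ M_\RR/\RR v.
\]
This is a fan structure. Indeed, projection along $v$ embeds the union of the facets through $kv$, and is a lattice isomorphism on each of them because $P$ is reflexive. Up to translation, $\pi_w$ is this projection followed by the map $y\mapsto y+h_R(y)e$, which is piecewise integral and has inverse $y\mapsto y-h_R(y)e$.

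\begin{lem}
\label{lem:crossing}
The chart $\pi_w$ is affine on each tetrahedron $kA$ containing $w$. If $w\in kt$, parallel transport from $kA^-$ to $kA^+$ in this chart is
\begin{equation}
\label{eq:crossing}
\xi\longmapsto\xi':=\xi-\langle d_t,\xi\rangle u_t(w).
\end{equation}
\end{lem}

\begin{proof}
The function $h_R$ is linear on the cone over each $A\supseteq G$, which gives the first claim. Write $u=u_t(w)$, and let $n^\pm$ and $r^\pm$ be the linear parts of $h_P$ and $h_R$ on $A^\pm$. Since $n^+-n^-=\ell_td_t$ and $\langle n^+,u\rangle=\ell_t$, we have $\langle n^+,\xi'\rangle=\langle n^-,\xi\rangle$. So $\xi'$ is tangent to $kA^+$ when $\xi$ is tangent to $kA^-$. Since $\langle r^+,u\rangle=0$, we also have
\[
\xi'+\langle r^+,\xi'\rangle e=\xi+\langle r^-,\xi\rangle e+\langle d_t,\xi\rangle\big(\kink_t(h_R)e-u\big).
\]
The last term vanishes modulo $v$ by \eqref{eq:congruence}, so $\xi$ and $\xi'$ have the same image in the chart.
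\end{proof}

\begin{pro}
\label{pro:simple}
The charts $\pi_w$ make $(B,\P)$ a positive and simple tropical manifold with properties {\upshape(i)--(iii)} of Theorem~\ref{thm:tropical}.
\end{pro}

\begin{proof}
If $w$ and $w'$ are vertices of a cell $c\subseteq kt$, then $u_t(w')-u_t(w)$ is tangent to $\bar c$, hence to $c$. So \eqref{eq:crossing} is independent of the vertex modulo the tangent space of $c$. Transport across every $2$-cell not contained in a triangle $kt$ is the identity. Thus $(B,\P)$ is a tropical manifold, and $\kappa_{\omega\rho}=0$ unless $\rho$ lies in some $kt$. For $\omega=[w,w']\subset\rho\subseteq kt$, the monodromy given by \eqref{eq:crossing} is
\[
\xi\longmapsto\xi+\langle d_t,\xi\rangle\big(u_t(w')-u_t(w)\big).
\]
The vector $d_t$ is primitive on the tangent lattice of $kA^+$, because that lattice and a vertex of $t$ generate $M$. Hence $\kappa_{\omega\rho}\in\{0,1\}$ by \eqref{eq:jump}, and $\Delta(\rho)=\bar\rho$ is a cell of $\mu_t$.

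If $\omega$ meets the interior of $kt$, only the two adjacent $2$-cells in $kt$ contribute to $\check\Delta(\omega)$, so this is a point or a unit segment. If $\omega\subset k\tau$, then by \eqref{eq:edge} the $2$-cell $\rho\subseteq kt$ containing $\omega$ contributes exactly when $\omega=\omega_m$ with $m\in S(t,\tau)$. The charts along $k\tau$ preserve the functions $d_t$, for $t\supset\tau$. So $\check\Delta(\omega)$ is a copy of $m$ if $\omega=\omega_m$, and a point otherwise. This proves simplicity, and (iii).

Property (i) holds by definition. For (ii), the decomposition of $kt$ is dual to the corner locus of the Legendre transform of $\Phi_t$, which is the union of the corner loci for $\mu_t$ and $\nu_t$. The edges along which the label jumps are those dual to pieces of the first locus. So $\Delta\cap kt$ is the dual graph of the triangulation defined by $\mu_t$. Along a diagonal of $\sigma$ the legs of these graphs are joined in order, and (ii) follows.
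\end{proof}

\subsection{Constructing a polarisation}
\label{sec:polarisation}

Assume now that $(P,D)$ is regular. Adding a constant to $\mu_t$ and subtracting it from $\nu_t$ changes neither $\Phi_t$ nor the labels. We first choose these constants. The argument is an elementary case of the vanishing of the odd cohomology of a complete simplicial toric variety \cite[\S12.3]{CLS11}.

\begin{lem}
\label{lem:constants}
After adding constants to the $\mu_t$, the numbers $(\mu_t(\ell_tv))_{t\ni v}$ are balanced for every vertex $v$ of $\T$. These constants can all be taken arbitrarily large.
\end{lem}

\begin{proof}
For an edge $\tau=[v,v']$ put $o_\tau:=\sum_t[t:\tau]\mu_t(\ell_tv)d_t\in\tau^\perp$. The differences $\mu_t(\ell_tv')-\mu_t(\ell_tv)$ are the kinks of $\sum_{m\in D_\tau}V(m)h_m$, so either endpoint gives the same $o_\tau$. Computing with the common endpoint on all edges at a vertex shows that $o$ is a $1$-cycle with coefficients in $N_\QQ$. As $\partial P^\circ$ is a $3$-sphere, $o=\partial a$ for some $2$-chain $a$.

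Fix $v$. The numbers $\langle a_t,v\rangle$ have signed sum $\langle o_\tau,v\rangle=0$ around each edge $\tau\ni v$. Hence there are numbers $b_A(v)$, for the tetrahedra $A\ni v$, with $\langle a_t,v\rangle=b_{A^+}(v)-b_{A^-}(v)$ for all $t\ni v$. The vertices of $A$ are a basis of $M_\QQ$, so these numbers define a vector $b_A\in N_\QQ$. Now $a_t-b_{A^+}+b_{A^-}$ vanishes on $t$, and so equals $c_td_t$ for some $c_t\in\QQ$. This chain still has boundary $o$, and the functions $\mu_t-c_t$ have the required property. Finally, we may add any multiple of the numbers $\kink_t(g)$, which are positive and balanced.
\end{proof}

\begin{pro}
\label{pro:polarisation}
If $(P,D)$ is regular, $(B,\P)$ admits a polarisation.
\end{pro}

\begin{proof}
Normalise each $\Phi_t$ to vanish at the corners of $kt$; this is possible because the slopes along each side sum to zero. The $\Phi_t$ then agree along edges. Extend them to a function $\Phi$ on $B$ which is affine on cells and equals $-K$ at the barycentre of each $kA$. Inside $kA$, the kink of $\Phi$ along the cone over an interior edge of some $kt$ is positive, by convexity of $\Phi_t$. The kink along the cone over a segment of some $k\tau$ is positive once $K\gg0$. Fix such a $K$.

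Choose constants as in Lemma~\ref{lem:constants}, and let $w$ and $G$ be as in \S\ref{sec:fans}. The numbers $(\mu_t(u_t(w)))_{t\supseteq G}$ are balanced. If $G$ is a vertex, this is the lemma. If $G$ is an edge, they differ from the numbers $\mu_t(\ell_tv)$ by the kinks of $\sum_{m<w}V(m)h_m$. Otherwise there is no condition. Let $\psi_w$ be a function with these kinks, normalised to vanish on $G$. In the chart $\pi_w$ we define
\[
\varphi_w:=\Phi-\Phi(w)+\psi_w.
\]

Along a $2$-cell through the interior of a tetrahedron, $\varphi_w$ has the same kink as $\Phi$. Consider instead a $2$-cell $\rho\subseteq kt$ containing $w$, and put $u=u_t(w)$. Let $\alpha^\pm,\beta^\pm\in N_\QQ$ be the linear functions which agree with $\Phi$ and $\psi_w$, respectively, on the two adjacent $3$-cells. Then $\alpha^+-\alpha^-=\lambda_\rho d_t$ for some $\lambda_\rho$ independent of $w$, and $\beta^+-\beta^-=\mu_t(u)d_t$. Moreover $\langle\beta^+,u\rangle=0$, as $u$ lies in the span of $G$. By \eqref{eq:crossing},
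\[
\langle\alpha^++\beta^+,\xi'\rangle-\langle\alpha^-+\beta^-,\xi\rangle
=\big(\lambda_\rho+\mu_t(u)-\langle\alpha^+,u\rangle\big)\langle d_t,\xi\rangle.
\]
The function $\Phi_t-\alpha^+$ is minimised exactly on $\rho$, so $\mu_t-\alpha^+$ is minimised on $\bar\rho$, which contains $u$. The kink of $\varphi_w$ along $\rho$ is therefore
\[
\lambda_\rho+\min_{\ell_tt}(\mu_t-\alpha^+).
\]
This does not depend on $w$, and it is positive if the constants in Lemma~\ref{lem:constants} are large enough. A common multiple of the $\varphi_w$ is integral.
\end{proof}

Without $\psi_w$ the kink would be $\lambda_\rho-\langle\alpha^+,u_t(w)\rangle$, which in general varies with $w$. So the function inducing $\P$ does not by itself give a polarisation; compare the end of \cite[\S3.3]{P19}. This correction is the reason for Lemmas~\ref{lem:triangles} and~\ref{lem:constants}.

\subsection{Proof of the main result}

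\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tropical}]
Propositions~\ref{pro:simple} and~\ref{pro:polarisation} give Theorem~\ref{thm:tropical}. Let $X_0(P,D)$ be the space attached to $(B,\P)$ by Theorem~\ref{thm:GS}(i). It is positive and locally rigid. If $(P,D)$ is regular, it is polarised by Theorem~\ref{thm:GS}(ii). In that case, applying Theorem~\ref{thm:GS} to the Legendre transform gives the same properties for the space with intersection complex $(B,\P)$.
\end{proof}

\begin{rem}
\label{rem:distinct}
Suppose that functions $\mu_\sigma$ satisfy Definition~\ref{dfn:regular} except for distinctness, and that $(B,\P)$ has a polarisation for some choices in \S\ref{sec:decomposition}. We show that $(P,D)$ is then regular, so nothing is lost by requiring distinctness. Represent the polarisation on each $kt$ by the function vanishing at the corners. These functions agree along edges, and their slopes $V'(m)$ on the segments $\omega_m$ of each edge are distinct. To each edge $[w,w']\subset kt$ assign the derivative of this function on $u_t(w')-u_t(w)$. These numbers sum to zero around each $2$-cell, and hence around each face $k\sigma$. So the $V'(m)$ are the slopes of a function on the boundary of $\ell(\sigma^\star)\sigma$. Adding a small multiple of it to the boundary values of $\mu_\sigma$ preserves the triangulation and separates the slopes.
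\end{rem}

\section{Topological invariants}
\label{sec:topology}

Let $\iota\colon B_0:=B\setminus\Delta\to B$ be the inclusion, and let $\Lambda$ be the local system of rational tangent vectors on $B_0$. Let $f\colon X(P,D)\to B$ be the compactification, constructed in \cite[\S2]{G01}, of the quotient of $T^\star B_0$ by the integral covectors. We use three of its properties. It has a section; it satisfies $R^qf_\star\QQ=\iota_\star\bigwedge^q\Lambda$; and its fibres have Euler number $1$ over trivalent points of $\Delta$ on edges of $\P$, $-1$ over the other trivalent points, and $0$ elsewhere.

An element of $\Gamma(P,D)$ is a choice of rational linear form on the tangent line of each edge of $P$, such that for every summand $m$ the forms attached to the edges of $m$ extend to one form on the span of $m$; see \cite[\S4.3]{P19}. Write $y_t$ for the value on $d_t$ of the form attached to the edge dual to $t$, with $y_t:=0$ if $\ell_t=0$. Then $\Gamma(P,D)$ is the space of solutions of
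\begin{equation}
\label{eq:gamma}
\sum_{t\,:\,m\in S(t,\tau)}[t:\tau]\,y_t=0\qquad\text{for all edges $\tau$ of $\T$ and all $m\in D_\tau$.}
\end{equation}
The equations for diagonals say that the triangles in a face $\sigma$ define the same form.

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
The Euler number is obtained by counting the trivalent points described in Theorem~\ref{thm:tropical}. By \eqref{eq:crossing}, a monodromy invariant covector on a facet vanishes on all its $2$-dimensional faces, so $H^0(B,R^2f_\star\QQ)=0$. Since $H^2(B,\QQ)=0$ and $f$ has a section, the Leray spectral sequence gives $b_2=h^1(B,\iota_\star\Lambda)$.

Formula \eqref{eq:crossing} makes sense for all $\xi\in M_\QQ$. By \eqref{eq:edge} the labels are balanced, so these maps compose to the identity around each edge $k\tau$. They therefore define a local system $\cE$ of rank four on $B_0$. The linear parts of $h_P$ give a sequence
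\[
0\to\iota_\star\Lambda\to\iota_\star\cE\to\QQ\to0.
\]
It is exact, because near the relative interior of $kG$ any vertex of $G$ is a section mapping to $1$. A global section of $\cE$ is annihilated by $d_t$ whenever $\ell_t>0$. It is thus a constant vector annihilated by all edge directions of $P$, and so is zero. Hence $b_2=1+h^1(B,\iota_\star\cE)$.

The group $H^1(B,\iota_\star\cE)$ classifies $\cE$-torsors on $B_0$ which are trivial near each point of $\Delta$. Trivialise such a torsor on each tetrahedron. Across the component of $kt\setminus\Delta$ with label $u$, the gluing has the form $\xi\mapsto\xi-\langle d_t,\xi\rangle u+b_{t,u}$. Triviality along the segment of $\Delta$ between labels $u$ and $u'$ means that $b_{t,u'}-b_{t,u}$ is a multiple of $u'-u$. The three factors around a triangle of $\mu_t$ must be equal, so $b_{t,u}=b_t+y_tu$ for some $b_t\in M_\QQ$ and $y_t\in\QQ$.

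The gluing maps compose to the identity around $k\tau$. Near an endpoint $kv$, where all labels are multiples of $v$, this gives $\sum_t[t:\tau]b_t\in\QQ v$. As it holds for both endpoints, the sum is zero. So $(b_t)$ is a $2$-cycle on a $3$-sphere, and translating the trivialisations makes all $b_t$ zero. The gluing maps are now
\[
\xi\longmapsto\xi+\big(y_t-\langle d_t,\xi\rangle\big)u,
\]
and their composite around $k\tau$ near $w$ is translation by $\pm\sum_t[t:\tau]y_tu_t(w)$. By \eqref{eq:edge}, this is independent of $w$ exactly when \eqref{eq:gamma} holds. It then vanishes, because summing \eqref{eq:gamma} over $m$ gives $\sum_t[t:\tau]\ell_ty_t=0$.

Conversely, a solution of \eqref{eq:gamma} defines a torsor which is trivial near each point of $\Delta$. Indeed, the equations $\langle d_t,\xi\rangle=y_t$, for the triangles containing the branches at that point, have a common solution. The only remaining freedom is a simultaneous translation by $\beta\in M_\QQ$, which changes $y_t$ by $\langle d_t,\beta\rangle$ whenever $\ell_t>0$. This action is free. Thus $h^1(B,\iota_\star\cE)=\gamma(P,D)-4$, and $b_2=\gamma(P,D)-3$.
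\end{proof}

\end{document}
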